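\documentclass[12pt,a4paper]{amsart}
\usepackage[left=28mm,right=28mm,top=28mm,bottom=34mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Af}{\mathbb{A}_f}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Fbar}{\overline{F}}
\newcommand{\et}{\textup{\'et}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\disc}{disc}
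\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[A short proof of the Shafarevich conjecture]
{A short proof of the Shafarevich conjecture for irreducible symplectic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Shafarevich conjecture for irreducible symplectic varieties of a fixed
deformation class with $b_2\geq 5$ is a theorem of Takamatsu and of
Fu--Li--Takamatsu--Zou. In this paper, we give a shorter proof, which needs no
orthogonal Shimura varieties and no uniform Kuga--Satake map. The main point is
that the Kuga--Satake variety of the whole second cohomology lattice bounds the
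discriminant of the Picard lattice, for a formal Hodge-theoretic reason. We also
recover the cohomological form of the theorem.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Faltings and Zarhin, abelian varieties of a given dimension over a
number field, with good reduction outside a given finite set of places, fall into
finitely many isomorphism classes. In this paper, we give a new proof of the
corresponding statement for irreducible symplectic varieties.

Let $R\subset\C$ be a normal, finitely generated $\Z$-algebra with fraction field
$F$. An irreducible symplectic variety over $F$ has \emph{essentially good
reduction} at a height $1$ prime $\p$ of $R$ if, over an unramified extension of the
completion at $\p$, it becomes birational to an irreducible symplectic variety with
a smooth proper model. The model may be an algebraic space
(Definition~\ref{def:good}).

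\begin{theorem}[See Theorem \ref{thm:main} for the precise statement]
\label{thm:intro}
Fix a complex irreducible symplectic variety $X_0$ with $b_2(X_0)\geq5$. Up to
$F$-isomorphism, only finitely many irreducible symplectic varieties $X$ over $F$
satisfy both of the following conditions:
\begin{itemize}
\item $X$ has essentially good reduction at every height $1$ prime of $R$;
\item $X_\C$ is a deformation of $X_0$.
\end{itemize}
\end{theorem}

This is the main theorem of Takamatsu \cite[Theorems 1.1 and 5.5]{Tak22}, whose
paper was superseded by the joint work \cite{FLTZ}. It extends results of Andr\'e
\cite{And96a} on polarized varieties, and of She \cite{She} and Takamatsu
\cite{Tak20} on K3 surfaces. Our argument also gives the cohomological
generalization \cite[Theorem 6.3]{Tak22} (see Theorem~\ref{thm:coh}). According to a
recent preprint of Engel and Mauri \cite[Corollary 1.3]{EM}, each dimension contains
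only finitely many deformation classes with $b_2\geq5$, so that it would be enough
to fix the dimension. We do not use their result.

We recall how the existing proof goes. The Kuga--Satake variety of the primitive
cohomology depends on a polarization, whose degree is not bounded in advance. To
treat all degrees together, \cite{Tak22} and \cite{FLTZ} construct moduli stacks of
oriented polarized varieties with level structures, use the descent of their period
maps to $\Q$, and embed all the primitive lattices in one unimodular lattice. The
resulting uniform Kuga--Satake map, Faltings' theorem and the Tate conjecture for
divisors bound the Picard lattices. To conclude, \cite{Tak22} uses the bound on
polarization degrees and the finiteness of unpolarized twists from \cite{Tak21},
which come from work on the cone conjecture, and a Matsusaka--Mumford theorem for
non-ruled algebraic spaces.

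Our strategy is to use the Kuga--Satake variety $A_X$ of the \emph{whole} lattice
$\Lambda=H^2(X_\C,\Z(1))$, which involves no polarization. There are four steps.
\begin{enumerate}
\item The Skolem--Noether theorem shows that $A_X$ descends to a fixed finite
extension of $F$, with good reduction. So only finitely many $A_X$ occur.
\item The lattice $\Lambda$ is a primitive Hodge substructure of
$\End(H_1(A_X,\Z))$, and the projection onto Hodge classes is functorial. Hence the
denominator of this projection on $\Lambda$ is bounded in terms of $A_X$, and so is
the discriminant of the Picard lattice. This observation replaces both the uniform
Kuga--Satake map and the Tate conjecture.
\item An elementary lemma on hyperbolic lattices gives a polarization of bounded
degree over $F$ itself, so unpolarized twists never have to be considered. Counting
lattice points then leaves finitely many polarized varieties over $\C$.
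\item A comparison of volume forms shows that polarized twists with essentially
good reduction are unramified at the primes of a fixed localization of $R$, and so
are finite in number.
\end{enumerate}
The substantial results that we quote are collected in Theorem~\ref{thm:known}. As in
the earlier proofs, they include Faltings' theorem and the Amerik--Verbitsky bound
on the walls of the K\"ahler cone; only the latter requires $b_2\geq5$. From
\cite{And96a} we take no finiteness statement, only the fact that the Kuga--Satake
correspondence of a single variety is absolute Hodge.

Several ideas come from earlier work. The reduction to abelian varieties is due to
Andr\'e, and step (1) is a variant of the descent arguments in \cite{Del72} and
\cite[Theorem 8.4.3]{And96a}. The Kuga--Satake construction without a polarization is
classical (see \cite[Chapter 4]{Huy16}), and Ito and Zou \cite{IZ} use it in an
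arithmetic setting. Picard discriminants are bounded through Kuga--Satake varieties
in \cite{Cha} and \cite{She}. The closest precedent for step (2) is
\cite[Proposition 5.1]{OSZ}, which works with an auxiliary unimodular lattice. The
lattice lemma in step (3) is known in substance from \cite{AV15}, \cite{MY} and
\cite{Tak21}, and our proof is related to the induction on faces in \cite{AV15}.
Step (4) follows the plan of \cite[Sections 3 and 4]{Tak22}, parts of which are
credited there to T.~Ito, but it avoids ruledness.

The paper is organized as follows. In Section~\ref{sec:KS}, we construct $A_X$ and
descend it. In Section~\ref{sec:MM}, we prove two specialization lemmas, which we
apply to twists in Section~\ref{sec:twists}. In Section~\ref{sec:main}, we prove the
main theorem. Section~\ref{sec:coh}, which is not needed for it, treats the
cohomological generalization.

\section{Kuga--Satake varieties of irreducible symplectic varieties}
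\label{sec:KS}

We keep $R$ and $F\subset\C$ as above, and we put $G_F=\Gal(\Fbar/F)$ with
$\Fbar\subset\C$. A \emph{prime of $R$} always means a height $1$ prime. Replacing
$R$ by a localization $R[1/f]$ weakens all our hypotheses, so we may do so freely.
For a $\Z$-module $M$, we write $\widehat M=M\otimes\widehat\Z$.

A \emph{lattice} is a free $\Z$-module $M$ of finite rank with a non-degenerate
symmetric $\Z$-valued pairing, and $\disc M$ is the absolute value of its Gram
determinant. Lattices of bounded rank and discriminant fall into finitely many
isometry classes \cite[Chapter 9, Theorem 1.1]{Cas}.

\begin{definition}
A smooth projective variety in characteristic $0$ is \emph{irreducible symplectic}
if it is geometrically simply connected and its global $2$-forms are spanned by an
everywhere non-degenerate form. Let $X$ be such a variety over $F$, of dimension
$2n$.
\begin{enumerate}
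\item We equip $\Lambda=H^2(X_\C,\Z(1))$ with the Beauville--Bogomolov pairing. It
has signature $(3,b-3)$, where $b=b_2(X_\C)$, and $\int x^{2n}=c\,(x,x)^n$ for a
constant $c>0$. We put $\Delta=\disc\Lambda$ and call $\tau=(n,b,\Delta,c)$ the
\emph{type} of $X$.
\item We put $\NS=\Pic(X_{\Fbar})$, which is the lattice of Hodge classes in
$\Lambda$, and $N_X=\NS^{G_F}$. A \emph{polarization} is an ample class $h\in N_X$.
\end{enumerate}
\end{definition}

Both $\NS$ and $N_X$ are primitive in $\Lambda$ and \emph{hyperbolic}, that is, of
signature $(1,*)$. The group $\Aut(\C/F)$ acts through $G_F$ on
$\widehat\Lambda=H^2_{\et}(X_{\Fbar},\widehat\Z(1))$. We denote this action by
$\rho$, and its $\ell$-adic part by $\rho_\ell$. It preserves the pairing. Indeed,
for a polarization $h$, expanding $\int(h+tx)^{2n}$ in $t$ gives
\[
\frac{(x,x)}{(h,h)}=(2n-1)\frac{\int x^2h^{2n-2}}{\int h^{2n}}
-(2n-2)\left(\frac{\int xh^{2n-1}}{\int h^{2n}}\right)^{2}.
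\]
For a complex abelian variety $A$ and $\sigma\in\Aut(\C)$, we write $A^\sigma$ for
the conjugate variety, and
$\sigma_*\colon H_1(A,\widehat\Z)\to H_1(A^\sigma,\widehat\Z)$ for the isomorphism
given by $\sigma$ on torsion points.

\begin{theorem}[Known results]\label{thm:known}
\leavevmode
\begin{enumerate}
\item \textup{(Hermite--Minkowski; \cite[Theorem 2.9]{HH} and purity of the branch
locus.)} Suppose that $R$ is regular, and fix $k$. There is a finite Galois extension
$E/F$ such that $G_E$ acts trivially on every continuous $G_F$-set with at most $k$
elements which is unramified at all primes of $R$.
\item \textup{(Faltings, Zarhin; \cite[VI, \S1, Theorem 2]{Fal}.)} Abelian varieties
over $F$ of a given dimension with good reduction at all primes of $R$ fall into
finitely many isomorphism classes.
\item \textup{(Narasimhan--Nori; \cite[Theorem 18.1]{Mil}.)} Up to automorphisms, an
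abelian variety has finitely many polarizations of a given degree.
\item \textup{(Andr\'e; \cite[Theorem 1.5.1]{And96a} with
\cite[Th\'eor\`eme 0.6.2]{And96b}.)} Suppose that $b\geq4$, and let $A$ be a complex
abelian variety. Every morphism of Hodge structures
$\kappa\colon\Lambda_\Q\to\End(H_1(A,\Q))$ is absolute Hodge. In particular, for
$\sigma\in\Aut(\C/F)$, the rule
$v\mapsto\sigma_*\,\kappa(\rho(\sigma)^{-1}v)\,\sigma_*^{-1}$ defines a morphism of
rational Hodge structures $\Lambda_\Q\to\End(H_1(A^\sigma,\Q))$.
\item \textup{(The complex period map has finite fibers; \cite[Theorem 1.5]{GHS}.)}
Fix a type. For a primitive ample class $h$, the Hodge isometry class of
$(\Lambda,h)$ determines $(X_\C,h)$ up to finitely many possibilities.
\item \textup{(Amerik--Verbitsky; \cite[Theorem 1.19]{AV15},
\cite[Theorem 3.17]{AV20}.)} For each type with $b\geq5$, there is an integer
$B\geq1$ with the following property. For each $X$ of this type, there is a set
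$\Sigma_X\subset\{\delta\in\NS\mid -B\leq(\delta,\delta)<0\}$ such that the K\"ahler
cone of $X_\C$ is a connected component of the complement of
$\bigcup_{\delta\in\Sigma_X}\delta^\perp$ in the positive cone of $H^{1,1}(X_\C,\R)$.
\end{enumerate}
\end{theorem}

In \cite{AV20}, the bound in (6) is stated for a deformation class. A type allows
finitely many lattices $\Lambda$, and hence finitely many deformation classes by
\cite[Section 2]{Huy03} (see also \cite[Theorem 1.5]{FLTZ}).

\begin{definition}
Let $W$ be the Clifford algebra of $\Lambda$, with relations $v^2=(v,v)$. It is free
of rank $2^b$ over $\Z$ and contains $\Lambda$ as a direct summand. Take orthonormal
vectors $e_1,e_2\in\Lambda_\R$ such that $e_1+ie_2$ spans $\Lambda^{-1,1}$. Left
multiplication by $J=e_1e_2$ is a complex structure on $W_\R$. We define $A=A_X$ to
be the complex torus $W_\R/W$, so that $H_1(A,\Z)=W$.
\end{definition}

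Let $\epsilon$ be the automorphism of $W$ which is $-1$ on $\Lambda$. For
$v\in\Lambda$, we define two $\Z$-linear endomorphisms of $W$ by
\[
\kappa(v)x=vx,\qquad \kappa'(v)x=\epsilon(x)v.
\]
Then $\kappa(v)^2=(v,v)$, $\kappa'(w)^2=-(w,w)$, and $\kappa(v)$ anticommutes with
$\kappa'(w)$. So the Clifford algebra $\cE$ of $\Lambda\oplus\Lambda^-$ acts on $W$,
where $\Lambda^-$ is $\Lambda$ with the opposite pairing. Since $\cE_\Q$ is simple of
dimension $4^b$, this action identifies $\cE$ with a subring of finite index in
$\End(W)$. We put
\[
m=3\,[\End(W):\cE],
\]
which depends only on the lattice $\Lambda$.

\begin{lemma}\label{lem:KS}
\leavevmode
\begin{enumerate}
\item The map $\kappa\colon\Lambda\to\End(W)$ is a primitive embedding of Hodge
structures, and $\tr(\kappa(v)\kappa(w))=2^b(v,w)$. Each $\kappa'(v)$ is an
endomorphism of $A$.
\item A polarization $h$ of $X$ gives a polarization $\psi_h$ of $A$, whose degree
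depends only on the lattice $\Lambda$ and on $(h,h)$.
\item Equip $\End(W_\R)$ with the Euclidean form $\tr(f^\dagger g)$, where $\dagger$
is the adjoint for the definite form $\psi_h(x,Jy)$. Then $\kappa(\Lambda)$ has Gram
determinant $2^{b^2}\Delta$, and $\kappa(h)$ has squared length $2^b(h,h)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Primitivity follows from $\kappa(v)1=v$, and the trace formula from
$vw+wv=2(v,w)$. The element $J$ commutes with $\Lambda^{0,0}$, and $\omega=e_1+ie_2$
satisfies $J\omega=i\omega=-\omega J$. Thus $\kappa$ preserves Hodge types. Since
$\epsilon(J)=J$, the operator $\kappa'(v)$ is complex linear.

(2) Let $a\in W$ be a product of three pairwise orthogonal vectors of $\Lambda$ of
positive square, chosen once for each lattice. For $u\in\{h,hJ,a\}$, the map
$\theta_u(v)=u^{-1}vu$ is the involution of $\Lambda_\R$ which is $+1$ on the span of
the vector factors of $u$ and $-1$ on its orthogonal complement. Let $*$ be the
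anti-automorphism of $W$ fixing $\Lambda$, and let $\Tr(x)$ be the trace of left
multiplication by $x$. For $u\in\{h,hJ\}$, we put $\Phi_u(x,y)=\Tr(x^*uya)$. Then
\begin{equation}\label{eq:adj}
\begin{aligned}
\Phi_u(\kappa(v)x,y)&=\Phi_u(x,\kappa(\theta_uv)y),\\
\Phi_u(\kappa'(v)x,y)&=-\Phi_u(x,\kappa'(\theta_av)y).
\end{aligned}
\end{equation}
The first identity is immediate. For the second, use $\Tr(vz)=\Tr(zv)$ and
$\Tr\circ\,\epsilon=\Tr$.

Take orthogonal bases $(v_i)$ and $(w_j)$ of $\Lambda_\R$ consisting of eigenvectors
of $\theta_{hJ}$ and $\theta_a$ respectively, with squares $\pm1$ and with $v_1=e_1$,
$v_2=e_2$. As the signature is $(3,b-3)$, the eigenvalue of each of these vectors
equals its square. By \eqref{eq:adj}, the operators $\kappa(v_i)$ and $\kappa'(w_j)$
therefore preserve $\Phi_{hJ}$. They generate a finite group which contains $J$ and
spans $\End(W_\R)$. By Schur's lemma, the bilinear forms invariant under this group
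are the multiples of one positive definite symmetric form. So the non-zero form
$\Phi_{hJ}(x,y)=\Phi_h(x,Jy)$ is symmetric, definite and $J$-invariant. This means
that one of the integral forms $\pm\Phi_h$ is a polarization, which we call $\psi_h$.
Up to sign, its determinant is that of the form $\Tr(x^*ya)$ times
$\det\kappa(h)=\pm(h,h)^{2^{b-1}}$.

(3) By \eqref{eq:adj} and (1), we have
$\tr(\kappa(v)^\dagger\kappa(w))=2^b(\theta_{hJ}v,w)$. It remains to note that
$\det\theta_{hJ}=\pm1$ and $\theta_{hJ}h=h$.
\end{proof}

Next, we descend $A$. For the rest of this section, we assume that $b\geq4$. For
$\sigma\in\Aut(\C/F)$, the isometry $\rho(\sigma)\oplus\id$ induces an automorphism
$\alpha_\sigma$ of $\widehat\cE$, and hence of $\End(W)\otimes\Af$. It is
characterized by
\[
\alpha_\sigma(\kappa(v))=\kappa(\rho(\sigma)v),\qquad
\alpha_\sigma(\kappa'(v))=\kappa'(v).
\]

\begin{lemma}\label{lem:isogeny}
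For each $\sigma\in\Aut(\C/F)$, there is a quasi-isogeny $\phi\colon A\to A^\sigma$
such that $\alpha_\sigma$ is conjugation by $\phi^{-1}\sigma_*$.
\end{lemma}

\begin{proof}
We put $W^\sigma=H_1(A^\sigma,\Z)$ and consider the algebra isomorphism
\[
\beta\colon\End(W)\otimes\Af\to\End(W^\sigma)\otimes\Af,\qquad
f\mapsto\sigma_*\,\alpha_\sigma^{-1}(f)\,\sigma_*^{-1}.
\]
It sends the endomorphism $\kappa'(v)$ of $A$ to the conjugate endomorphism of
$A^\sigma$. By Theorem~\ref{thm:known}(4), $\beta\circ\kappa$ is a morphism of
rational Hodge structures. The images of $\kappa$ and $\kappa'$ generate
$\End(W_\Q)$, so $\beta$ restricts to an isomorphism
$\End(W_\Q)\to\End(W^\sigma_\Q)$ of algebras and of Hodge structures. By the
Skolem--Noether theorem, it is conjugation by an isomorphism
$\phi\colon W_\Q\to W^\sigma_\Q$. Since $W^{-1,0}$ is the sum of the images of the
operators of type $(-1,1)$, the map $\phi$ respects the Hodge structures.
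\end{proof}

\begin{proposition}\label{prop:descent}
Suppose that $G_F$ acts trivially on $\widehat\Lambda/m\widehat\Lambda$. Then $A$ has
a model over $F$ with the following property. If $\rho_\ell$ is unramified at a prime
$\p$ with $\ell\notin\p$, then the model has potentially good reduction at $\p$, and
it has good reduction at $\p$ when $\ell=3$.
\end{proposition}

\begin{proof}
Let $\sigma\in\Aut(\C/F)$. By assumption, $\alpha_\sigma$ is trivial on
$\widehat\cE/m\widehat\cE$. Since $\frac m3\End(W)\subset\cE$, we obtain
\begin{equation}\label{eq:mod3}
\alpha_\sigma^{\pm1}(f)-f\in3\End(\widehat W)\qquad
\text{for all }f\in\End(\widehat W).
\end{equation}
In particular, $\alpha_\sigma$ preserves $\End(\widehat W)$, so the map $\phi$ of
Lemma~\ref{lem:isogeny} conjugates $\End(W)$ onto $\End(W^\sigma)$. Hence $\phi(W)$
is a rational multiple of $W^\sigma$, and after rescaling $\phi$ is an isomorphism
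$A\to A^\sigma$. We put $r(\sigma)=\phi^{-1}\sigma_*\in\GL(\widehat W)$. By
\eqref{eq:mod3}, $r(\sigma)$ is central modulo $3$, so it is $\pm1$ modulo $3$. We
choose the sign of $\phi$ so that $r(\sigma)\equiv1\pmod3$. Then $\phi$ agrees with
$\sigma$ on $A[3]$.

Fix any polarization $h$ of $X$. Since $\rho(\sigma)$ fixes $h$, it commutes with
$\theta_h$. By \eqref{eq:adj}, $\alpha_\sigma$ commutes with taking adjoints for
$\psi_h$. So the product of $r(\sigma)$ with its adjoint is central, that is,
$r(\sigma)$ multiplies $\psi_h$ by a scalar, necessarily in $\widehat\Z^\times$. By
the Weil pairing, $\sigma_*$ carries $\psi_h$ to the conjugate polarization
$\psi_h^\sigma$ up to the cyclotomic character. Thus
$\phi^*\psi_h^\sigma=\nu\psi_h$ with $\nu\in\widehat\Z^\times$. Both
$\phi^*\psi_h^\sigma$ and $\psi_h$ are polarizations, so $\nu$ is a positive rational
number, and $\nu=1$.

We have shown that $(A,\psi_h)$, together with a basis of $A[3]$, is isomorphic to
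all its conjugates over $F$. Such triples have no non-trivial automorphisms and have
a fine moduli scheme over $\Q$ \cite[Theorem 7.9 and the remark after it]{MFK}. Our
triple therefore defines an $F$-point of this scheme, which gives a model over $F$.
By rigidity, the isomorphism $A\simeq A^\sigma$ given by the model is $\phi$. So
$\sigma$ acts on the Tate module $\widehat W$ by $r(\sigma)$.

Finally, let $\ell$ and $\p$ be as in the statement, and let $\sigma$ restrict to an
element of an inertia group at $\p$. The $\ell$-adic part of $\alpha_\sigma$ is
trivial, so $r_\ell(\sigma)$ is a scalar. Its square is $1$ by the Weil pairing. Thus
$r_\ell(\sigma)=\pm1$, and $r_\ell(\sigma)=1$ if $\ell=3$. We conclude by the
N\'eron--Ogg--Shafarevich criterion \cite[7.4, Theorem 5]{BLR}.
\end{proof}

\section{Two specialization lemmas}\label{sec:MM}

In this section, $\oo$ is a discrete valuation ring with uniformizer $\pi$ and
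fraction field $L$ of characteristic $0$. A \emph{smooth model} is a smooth proper
algebraic space $\cX$ over $\oo$ whose generic fiber is an irreducible symplectic
variety. Its special fiber is smooth and connected, and the generic point of this
fiber has an open neighborhood in $\cX$ which is a scheme \cite[Tag 0ADD]{Stacks}.
We denote the local ring at this point by $V_\cX$. It is a discrete valuation ring of
the function field of $\cX_L$, with uniformizer $\pi$.

The next lemma is the case of the Matsusaka--Mumford theorem \cite{MM} that we need.
The comparison of volume forms used in its proof is a standard device (cf.\
\cite{MN}).

\begin{lemma}\label{lem:MM}
Let $\cX$ and $\cY$ be smooth models. If their function fields are identified by a
birational map over $L$, then $V_\cX=V_\cY$.
\end{lemma}

\begin{proof}
The divisor on $\cX$ of a non-zero global top-degree form on $\cX_L$ is a multiple of
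the special fiber. After scaling by a power of $\pi$, we get a generator $\omega_\cX$
of $\det\Omega^1_{\cX/\oo}$. We define $\omega_\cY$ in the same way. Global forms are
birational invariants, so $\omega_\cY=t\,\omega_\cX$ with $t\in L^\times$. By
symmetry, we may assume that $t^{-1}\in\oo$.

By the valuative criterion \cite[Tag 0A40]{Stacks}, the birational map extends to
$\Spec V_\cX\to\cY$. So it extends to a morphism $u$ on a neighborhood of the generic
point $\xi$ of the special fiber of $\cX$. The form $u^*\omega_\cY=t\,\omega_\cX$ is
regular at $\xi$. Hence $t$ is a unit, and $u$ is \'etale at $\xi$. Therefore $u(\xi)$
is the generic point of the special fiber of $\cY$, and $V_\cX$ dominates $V_\cY$.
Being valuation rings of the same field, they are equal.
\end{proof}

\begin{lemma}[cf.\ {\cite[Lemma 3.3]{Tak22}}]\label{lem:tame}
Let $V$ be a discrete valuation ring with uniformizer $\pi$, and let $g$ be an
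automorphism of $V$ whose order is finite and invertible in $V$. If $g$ fixes $\pi$
and acts trivially on $V/\pi V$, then $g=\id$.
\end{lemma}

\begin{proof}
Let $P\colon V\to V$ be the average of the powers of $g$. We have
$P(z)\equiv z\pmod\pi$, so $\ker P$ contains no unit. We also have
$P(\pi z)=\pi P(z)$, so $\ker P=0$. Since $P(gz-z)=0$ for all $z$, we get $g=\id$.
\end{proof}

\section{Finiteness of twists with essentially good reduction}\label{sec:twists}

For a prime $\p$ of $R$, let $K_\p$ be the maximal unramified extension of the
completion of $F$ at $\p$. Its absolute Galois group maps onto an inertia group at
$\p$ in $G_F$.

\begin{definition}\label{def:good}
An irreducible symplectic variety $X$ over $F$ has \emph{essentially good reduction}
at $\p$ if $X_{K_\p}$ is birational over $K_\p$ to the generic fiber of a smooth
model over the valuation ring of $K_\p$.
\end{definition}

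In \cite{Tak22}, the model is required to exist over a finite unramified extension of
$F$ or of its completion. Either condition implies ours by base change.

\begin{lemma}\label{lem:unram}
If $X$ has essentially good reduction at $\p$, then $\rho_\ell$ is unramified at $\p$
for all $\ell\notin\p$.
\end{lemma}

\begin{proof}
A birational map of smooth projective varieties with trivial canonical bundles is an
isomorphism in codimension $1$. By purity, it induces a Galois-equivariant
isomorphism on $H^2_{\et}$. Now apply smooth and proper base change, which holds for
algebraic spaces \cite[Chapitre VII]{Art}.
\end{proof}

Let $(X,h)$ be a polarized irreducible symplectic variety over $F$. A \emph{twist} of
it is a polarized variety $(Y,h')$ over $F$ which becomes isomorphic to $(X,h)$ over
$\C$. The scheme of isomorphisms $(X,h)\to(Y,h')$ is of finite type over $F$, and it
is finite because $H^0(X,T_X)=0$. Its geometric points form a $G_F$-set $\Isom(X,Y)$,
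which is a torsor under the finite group $G=\Aut(X_{\Fbar},h)$.

\begin{proposition}\label{prop:twists}
\leavevmode
\begin{enumerate}
\item Up to $F$-isomorphism, there are finitely many twists $(Y,h')$ for which
$\Isom(X,Y)$ is unramified at all primes of $R$.
\item Suppose that $X$ has essentially good reduction at all primes of $R$. Then, up
to $F$-isomorphism, finitely many twists have the same property.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We may assume that $R$ is regular. By Theorem~\ref{thm:known}(1) with $k=|G|$,
all these twists become isomorphic to $(X,h)$ over one finite Galois extension $E/F$.
So their classes inject into the finite set $H^1(\Gal(E/F),\Aut(X_E,h))$.

(2) We may assume that $|G|$ is invertible in $R$. Let $(Y,h')$ be such a twist, and
let $\p$ be a prime. By (1), it is enough to show that each $f\in\Isom(X,Y)$ is
defined over $K_\p$. Take a finite Galois extension $L/K_\p$ over which $f$ is
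defined, and identify the function fields $L(X)$ and $L(Y)$ by $f$. Let $\cX$ and
$\cY$ be the base changes, to the valuation ring of $L$, of smooth models as in
Definition~\ref{def:good}. By Lemma~\ref{lem:MM}, $V_\cX$ and $V_\cY$ are the same
ring $V$.

An element $\sigma\in\Gal(L/K_\p)$ acts on the function field in two ways,
$\sigma_X$ and $\sigma_Y$, coming from $X$ and from $Y$. It acts trivially on the
residue field of $L$, and hence on the special fibers of $\cX$ and $\cY$. So
$\sigma_X$ and $\sigma_Y$ both preserve $V$ and act trivially on its residue field.
The automorphism $g=\sigma_X\sigma_Y^{-1}$ is $L$-linear, and it is induced by
$f^{-1}\circ\sigma(f)\in G$. Lemma~\ref{lem:tame} gives $g=\id$, that is,
$\sigma(f)=f$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

We fix a type $\tau=(n,b,\Delta,c)$ with $b\geq5$. Let $\cS$ be the collection of
irreducible symplectic varieties over $F$ of type $\tau$ such that $\rho_\ell$ is
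unramified at $\p$ for every prime $\p$ of $R$ and every $\ell\notin\p$. We first
treat the Kuga--Satake varieties and the polarized case.

\begin{lemma}\label{lem:finiteA}
The complex abelian varieties $A_X$, for $X\in\cS$, fall into finitely many
isomorphism classes.
\end{lemma}

\begin{proof}
Finitely many lattices $\Lambda$ occur, so we may fix $\Lambda$, and with it $m$. We
may assume that $R$ is regular and that $m$ is invertible in $R$. By
Theorem~\ref{thm:known}(1), there is a finite extension $E/F$ such that $G_E$ acts
trivially on $\widehat\Lambda/m\widehat\Lambda$ for all our varieties $X$. By
Proposition~\ref{prop:descent} with $\ell=3$, each $A_X$ has a model over $E$ with
good reduction at all primes of the normalization of $R$ in $E$. Since
$\dim A_X=2^{b-1}$, Theorem~\ref{thm:known}(2) applies.
\end{proof}

\begin{proposition}\label{prop:polarized}
Fix an integer $d$. The pairs $(X_\C,h)$, where $X\in\cS$ and $h$ is a primitive
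polarization with $(h,h)\leq d$, fall into finitely many isomorphism classes.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:finiteA}, Lemma~\ref{lem:KS}(2) and Theorem~\ref{thm:known}(3), we
may fix the polarized abelian variety $(A_X,\psi_h)$. This fixes $\End(W)$ with its
Hodge structure, its trace, and the Euclidean form of Lemma~\ref{lem:KS}(3). The
primitive sublattice $\kappa(\Lambda)$ is determined by the exterior product of a
basis. This is a vector of squared length $2^{b^2}\Delta$ in the Euclidean lattice
$\bigwedge^b\End(W)$, so there are finitely many possibilities for it. The same holds
for $\kappa(h)$, whose squared length is at most $2^bd$. By Lemma~\ref{lem:KS}(1),
these data determine $(\Lambda,h)$ up to Hodge isometry. We conclude by
Theorem~\ref{thm:known}(5).
\end{proof}

We can now state the main theorem in its precise form.

\begin{theorem}\label{thm:main}
Let $R\subset\C$ be a normal, finitely generated $\Z$-algebra with fraction field
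$F$, and let $\tau$ be a type with $b\geq5$. Up to $F$-isomorphism, there are only
finitely many irreducible symplectic varieties over $F$ of type $\tau$ with
essentially good reduction at every height $1$ prime of $R$.
\end{theorem}

The type is a deformation invariant, so this contains Theorem~\ref{thm:intro}. It also
contains \cite[Theorem 5.5]{Tak22}. Indeed, every finitely generated field over $\Q$
embeds in $\C$, and the $\widehat\Z$-numerical equivalence class fixed there
prescribes $n$, $c$ and the isometry class of $\widehat\Lambda$, hence also $b$ and
$\Delta$.

It remains to find polarizations of bounded degree. The following lemma is the key
point.

\begin{lemma}\label{lem:projector}
There is an integer $D\geq1$ such that, for all $X\in\cS$, the orthogonal projection
$p\colon\Lambda_\Q\to N_{X,\Q}$ satisfies $Dp(\Lambda)\subset N_X$. Moreover,
$\disc N_X\leq(D\Delta)^b$.
\end{lemma}

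\begin{proof}
In a polarizable rational Hodge structure of weight $0$, the space of Hodge classes
has a unique complementary Hodge substructure. Let $q$ be the resulting projection
onto the Hodge classes. It commutes with all morphisms of such Hodge structures, and
on $\Lambda_\Q$ it is the orthogonal projection onto $\NS_\Q$.

By Lemma~\ref{lem:finiteA}, there is one integer $D_0\geq1$ such that $D_0q$ preserves
$\End(W)$ for all $X\in\cS$. Since $\kappa$ is a primitive embedding of Hodge
structures, $D_0q$ also preserves $\Lambda$. Thus $D_0q(\Lambda)\subset\NS$.

The map $p$ is $q$ followed by the average over the image of $G_F$ in $\GL(\NS)$. This
image is finite, so by Minkowski's lemma its order divides $k=|\GL_b(\Z/3\Z)|$. Hence
we can take $D=kD_0$. Finally, $N_X$ is primitive in $\Lambda$, so the dual lattices
satisfy
\[
N_X^\vee=p(\Lambda^\vee)\subset\Delta^{-1}p(\Lambda)\subset(D\Delta)^{-1}N_X.
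\qedhere
\]
\end{proof}

Let $N$ be a hyperbolic lattice, $\cC$ a connected component of
$\{x\in N_\R\mid(x,x)>0\}$, and $B\geq1$. A \emph{$B$-wall} is a subset
$\delta^\perp\cap\cC$ with $\delta\in N$ and $-B\leq(\delta,\delta)<0$. The $B$-walls
are locally finite in $\cC$. Indeed, the quadratic form
$\delta\mapsto2(\delta,x)^2/(x,x)-(\delta,\delta)$ is positive definite, depends
continuously on $x\in\cC$, and is at most $B$ on the vectors defining $B$-walls
through $x$. A \emph{$B$-chamber} is a connected component of the complement of the
$B$-walls in $\cC$. It is an open convex cone.

\begin{lemma}\label{lem:chamber}
There is an integer $d$, depending only on $N$ and $B$, such that every $B$-chamber
contains a vector $h\in N$ with $(h,h)\leq d$.
\end{lemma}

\begin{proof}
For a non-degenerate sublattice $M\subset N$, the group $N/(M\oplus M^\perp)$ embeds
in $M^\vee/M$. This gives
\begin{equation}\label{eq:perp}
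\disc M^\perp\leq\disc M\cdot\disc N.
\end{equation}

Let $\cA$ be a chamber, and $\overline\cA$ its closure in $\cC$. Choose
$x\in\overline\cA$ so that the vectors defining the walls through $x$ span a space of
the largest possible dimension $k$. Let $M$ be generated by $k$ linearly independent
vectors among them. We claim that $\cC\cap M^\perp_\R\subset\overline\cA$. Take
$y\in\cC\cap M^\perp_\R$, and let $z$ be the last point of the segment from $x$ to $y$
which lies in $\overline\cA$. By maximality, every wall through $z$ is defined by a
vector of $M_\R$, so it contains the whole segment. By local finiteness,
$\overline\cA$ contains a neighborhood of $z$ in the segment. Hence $z=y$, as claimed.

The lattice $M$ is orthogonal to $x$, so it is negative definite, and
$\disc M\leq B^k$ by Hadamard's inequality. By \eqref{eq:perp}, the hyperbolic lattice
$M^\perp$ lies in a finite set of isometry classes. Therefore $\overline\cA$ contains
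a vector $v\in N$ with $0<(v,v)\leq d_0$, where $d_0$ does not depend on $\cA$.

Such vectors $v$ form finitely many orbits under the isometries of $N$. Indeed,
\eqref{eq:perp} leaves finitely many possibilities for $\Z v\oplus v^\perp$, and $N$
lies between this lattice and its dual. By local finiteness, each $v$ lies in the
closure of finitely many chambers. So the chambers form finitely many orbits under
the isometries of $N$ preserving $\cC$. It remains to choose a lattice point in one
chamber of each orbit.
\end{proof}

\begin{proposition}\label{prop:degree}
There is an integer $d$ such that every $X\in\cS$ has a primitive polarization $h$
with $(h,h)\leq d$.
\end{proposition}

\begin{proof}
Take $B$ and $\Sigma_X$ as in Theorem~\ref{thm:known}(6), and $D$ and $p$ as in
Lemma~\ref{lem:projector}. Let $h_0$ be any polarization of $X$, and let
$\cC\subset N_{X,\R}$ be the positive cone containing it.

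Suppose that $\delta\in\Sigma_X$ and that $\delta^\perp$ meets $\cC$. The vector
$\delta'=Dp(\delta)\in N_X$ is non-zero, since $(\delta,h_0)\neq0$. It is orthogonal
to a point of $\cC$, so $(\delta',\delta')<0$. The class
$\delta-p(\delta)\in\NS_\Q$ is orthogonal to $h_0$, so its square is at most $0$. Thus
$(\delta',\delta')\geq D^2(\delta,\delta)\geq-D^2B$, and $\delta^\perp\cap\cC$ is a
$D^2B$-wall.

The K\"ahler classes in $\cC$ form a non-empty open set, which must meet some
$D^2B$-chamber. This chamber is connected and avoids $\delta^\perp$ for all
$\delta\in\Sigma_X$, so it consists of K\"ahler classes. Its lattice points are
therefore polarizations. By Lemma~\ref{lem:projector}, finitely many lattices $N_X$
occur. So Lemma~\ref{lem:chamber} gives a polarization whose square is bounded
independently of $X$, and we divide it by an integer to make it primitive.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:main}}
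By Lemma~\ref{lem:unram}, the varieties $X$ in question belong to $\cS$. We choose on
each of them a polarization $h$ as in Proposition~\ref{prop:degree}. By
Proposition~\ref{prop:polarized}, the pairs $(X,h)$ fall into finitely many
isomorphism classes over $\C$. By Proposition~\ref{prop:twists}(2), each of these
classes contains finitely many of our pairs up to $F$-isomorphism. \qed

\section{Remarks on the cohomological generalization}\label{sec:coh}

Smooth models were used only in Lemma~\ref{lem:unram} and
Proposition~\ref{prop:twists}(2). To replace them by a condition on $\ell$-adic
cohomology for a single $\ell$, we need one more lemma (cf.\ \cite{Tak20} for K3
surfaces).

\begin{lemma}\label{lem:indep}
Let $X$ be an irreducible symplectic variety over $F$ with $b\geq4$, let $\p$ be a
prime of $R$, and let $\ell,\ell'\notin\p$ be prime numbers. If $\rho_\ell$ is
unramified at $\p$, then so is $\rho_{\ell'}$.
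\end{lemma}

\begin{proof}
Fix a place of $\Fbar$ above $\p$. By Proposition~\ref{prop:descent}, applied over a
finite extension of $F$, the variety $A=A_X$ has a model over $\Fbar$ with good
reduction $A_0$ at this place. Let $\sigma\in\Aut(\C/F)$ restrict to an element of
the inertia group. Then $A^\sigma$ has the same reduction $A_0$, and $\sigma_*$
becomes the identity on the $\ell$-adic and $\ell'$-adic Tate modules of $A_0$. The
quasi-isogeny $\phi$ of Lemma~\ref{lem:isogeny} is defined over $\Fbar$ and reduces to
some $\phi_0\in\End(A_0)\otimes\Q$. So, at both $\ell$ and $\ell'$, the map
$\alpha_\sigma$ is conjugation by $\phi_0^{-1}$.

Since $\rho_\ell(\sigma)=1$, the element $\phi_0$ acts as a scalar on the rational
$\ell$-adic Tate module. The algebra $\End(A_0)\otimes\Q_\ell$ acts faithfully on this
module, so $\phi_0\in\Q$. Hence $\alpha_\sigma$ is trivial at $\ell'$, and
$\rho_{\ell'}(\sigma)=1$.
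\end{proof}

\begin{theorem}[{\cite[Theorem 6.3]{Tak22}}]\label{thm:coh}
Fix a type $\tau$ with $b\geq5$, a prime number $\ell$ invertible in $R$, and a finite
set of degrees $I$ containing $2$. We put
$H(X)=\bigoplus_{i\in I}H^i_{\et}(X_{\Fbar},\Q_\ell)$. Up to $F$-isomorphism, there
are only finitely many irreducible symplectic varieties $X$ over $F$ of type $\tau$
such that $H(X)$ is unramified at all primes of $R$ and $\Aut(X_{\Fbar})$ acts
faithfully on $H(X)$.
\end{theorem}

\begin{proof}
These varieties belong to $\cS$ by Lemma~\ref{lem:indep}. By
Propositions~\ref{prop:degree} and \ref{prop:polarized}, we can polarize them so that
they fall into finitely many isomorphism classes over $\C$. If $X$ and $Y$ lie in the
same class, then $f\mapsto f^*$ is a $G_F$-equivariant injection of $\Isom(X,Y)$ into
$\Hom(H(Y),H(X))$. So $\Isom(X,Y)$ is unramified at all primes of $R$, and
Proposition~\ref{prop:twists}(1) applies.
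\end{proof}

The faithfulness assumption cannot be dropped, by \cite[Proposition 6.1]{Tak22}.

\end{document}
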